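\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\begin{center}
{\Large \bf High connectivity of the complex of non-degenerate flags\\ over a fixed finite field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We prove that the complex of non-degenerate flags in an $n$-dimensional quadratic or hermitian space over a finite field is $\min(n-3,\lfloor(1-\varepsilon)n\rfloor)$-connected once the size of the field exceeds a bound that depends on $\varepsilon$ and not on $n$. It follows that the corresponding skeleton is homotopy Cohen--Macaulay, and that the poset of orthogonal decompositions is as highly connected.
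\end{abstract}

\section{Introduction}

In \cite{KV} Klopsch and Voll studied the numbers of flags of non-degenerate subspaces in a finite formed space $V$. They conjectured that for a quadratic space these numbers, suitably normalized, are signed generating functions of the odd length on the symmetric group, and Brenti and Carnevale \cite{BC} proved this. The flags being counted are the faces of a simplicial complex $X(V)$ of dimension $n-2$, where $n=\dim V$, known as the Phan geometry of $V$. The model for \cite{KV} was Igusa's work on totally isotropic flags. There the complex is a building, and the ordinary length gives its homotopy type as well as its face numbers. The formula of \cite{BC} has signs, and does not determine the topology of $X(V)$.

This topology is of interest in group theory. The simple connectivity of $X(V)$ for hermitian spaces over $\F_{q^2}$, $q\geq4$, $n\geq4$, is the geometric content of Phan's theorem \cite{BS}. Devillers, Gramlich and M\"uhlherr \cite{DGM} proved that $X(V)$ is homotopy Cohen--Macaulay if $2^{n-1}<q$ in the quadratic case over $\F_q$, and if $2^{n-2}(q+1)<q^2$ in the hermitian case. Piterman and Welker \cite[Proposition 7.1]{PW} proved that in the hermitian case it is Cohen--Macaulay in characteristic zero if $n\leq q$. In both theorems the field has to grow with the dimension.

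Our aim is to fix the field and let the dimension be arbitrary. We show (Theorem \ref{main}) that
\[
\mbox{\em if $q\geq 162^{\,m}$, then $X(V)$ is $\min\left(n-3,\;n-\fl{n/m}\right)$-connected for every $n$.}
\]
So one field serves for all dimensions, and for all degrees up to any prescribed fraction of the largest possible connectivity $n-3$. The statement is homotopical, so it excludes torsion at every prime in this range. It does not cover the top $n/m$ or so degrees, and we do not prove that $X(V)$ is Cohen--Macaulay.

The proof in \cite{DGM}, which follows Abels and Abramenko \cite{AA}, lowers the dimension by one at the price of doubling a list of auxiliary forms. It stops after about $\log_2q$ steps. We use their filtration method throughout, and add a way to restart. All our auxiliary forms lie in one pencil, so that they amount to a set of forbidden values of a single function on subspaces. A covering argument keeps them in a pencil when the natural cone point is degenerate. We then show that all forbidden values can be released at once, at the cost of two degrees of connectivity. This cost has to be paid only once in every $2m$ dimensions.

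Section 2 fixes notation and recalls the topological tools. In \S 3 we introduce the posets with forbidden values and describe how each is built from the others. The induction is carried out in \S 4. In \S 5 we draw some consequences and discuss the error term.

\section{Preliminaries}

Throughout, either $\K=\F_q$ with $q$ odd and $\bar x:=x$, or $\K=\F_{q^2}$ and $\bar x:=x^q$. Vector spaces are finite-dimensional over $\K$. A {\em form} is a hermitian form $(\cdot,\cdot)$, linear in the first variable, and possibly degenerate. In the first case it is thus a symmetric bilinear form. Every form has an orthogonal basis, and $x+\bar x$ takes every value in $\F_q$. We regard the zero subspace as non-degenerate. If $T$ is a space with a form and $W\leq T$ is non-degenerate, then $T=W\oplus W^\perp$ and $\Rad W^\perp=\Rad T$. We let
\[
X(T):=\{W : 0<W<T,\ W \mbox{ non-degenerate}\},
\]
ordered by inclusion.

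We identify a poset with its order complex, and follow \cite{Bj} for topological combinatorics. Being $(-1)$-connected means being non-empty, and $c$-connectedness is no condition for $c\leq-2$. Two order-preserving maps $f,g$ with $f(x)\leq g(x)$ for all $x$ are homotopic \cite[1.3]{Q}.

Let $Y$ be a complex of chains of subspaces of an $N$-dimensional space. We say that $Y$ has {\em defect at most $d$}, and write $\df Y\leq d$, if $Y$ is $(N-3-d)$-connected. For a subcomplex $Y'$ we write $\df(Y,Y')\leq d$ if the pair $(Y,Y')$ is $(N-3-d)$-connected. The number $N$ is always the dimension of the space whose subspaces are being considered. For $N=1$ the empty complex has defect $0$.

\begin{lem}\label{top}
Let $Y'\subseteq Y$.
\begin{itemize}
\item[i)] If $\df Y'\leq d$ and $\df(Y,Y')\leq d$, then $\df Y\leq d$.
\item[ii)] If $\df Y\leq d+1$ and $\df(Y,Y')\leq d$, then $\df Y'\leq d+1$.
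\item[iii)] Suppose that $Y$ is obtained from $Y'$ by successively attaching joins $\tau*G$ along $\partial\tau*G$. Suppose that each time $\tau$ is a simplex with $s\geq1$ vertices, and $G=G_0*\cdots*G_s$ with $G_h$ being $(n_h-3-d_h)$-connected, where $\sum n_h=N$ and $\sum d_h\leq d$. Then $\df(Y,Y')\leq d$.
\end{itemize}
\end{lem}
\pf The first two parts follow from the homotopy sequence of the pair. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. So $G$ is $(N-s-3-d)$-connected and $\partial\tau*G$ is $(N-4-d)$-connected. Since $\tau*G$ is contractible, iii) follows. $\Box$

\medskip
We mostly use iii) with $s=1$, adding vertices to a poset one at a time. Then $G_0$ is the {\em lower link} of the new vertex $W$, formed by the subspaces already present that lie below $W$, and $G_1$ is the {\em upper link}, formed by those that lie above. Their defects are measured in $W$ and in the quotient by $W$, and the two are added.

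The next result follows by induction on $r$ from the case $r=2$ (see \cite[\S 10]{Bj}).

\begin{lem}\label{nerve}
Let $C_1,\ldots,C_r$ be subcomplexes of a complex. If for all $t\geq1$ every intersection of $t$ of them is $(c-t+1)$-connected, then their union is $c$-connected.
\end{lem}

For small dimensions we need a variant of \cite[Theorem 4.6]{DGM}. The argument is that of \cite{AA} and \cite{DGM}; we include it because our conditions are slightly more general. A {\em condition} on a vector space $T$ is a pair $(D,\beta)$, where $D\leq T$ and $\beta$ is a form on $D$. A subspace $W$ {\em satisfies} it if
\[
\dim(W\cap D)=\max(0,\dim W-\codim D),\qquad \rk\beta|_{W\cap D}=\min(\dim(W\cap D),\rk\beta).
\]

\begin{pro}\label{dgm}
Let $t$ conditions be given on a space $T$ of dimension $N$, and let $q>2^{N-1}t$. Then the poset $Y$ of proper non-zero subspaces satisfying all of them has defect $0$.
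\end{pro}
\pf We begin with three remarks on a single condition $(D,\beta)$.

(a) If $W$ satisfies it, then so do subspaces of $W$ of every dimension. Indeed, take subspaces of a complement $C$ of $W\cap D$ in $W$, and then sums of $C$ with subspaces of $W\cap D$ of largest possible rank. This applies to $W=T$. So the subspaces of a given dimension that satisfy the condition are those that minimize $\dim(W\cap D)$ and, subject to this, maximize $\rk\beta|_{W\cap D}$.

(b) Suppose that a hyperplane of $A\leq T$ satisfies $(D,\beta)$. By (a), a proper subspace of $A$ satisfies $(D,\beta)$ if and only if it satisfies the condition $(A\cap D,\beta|_{A\cap D})$ on $A$.

(c) If $U$ satisfies $(D,\beta)$, there is a condition on $T/U$ that $W/U$ satisfies exactly when $W$ satisfies $(D,\beta)$. If $U\cap D=0$, transport $\beta$ to $(D+U)/U$. Otherwise $U+D=T$. If then $\rk\beta|_{U\cap D}=\rk\beta$, take $(T/U,0)$. If not, $U\cap D$ is non-degenerate, and its orthogonal complement in $D$ maps isomorphically onto $T/U$; transport $\beta$ along this map.

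We now use induction on $N$, and may assume $N\geq2$. The non-zero vectors that span a line violating $(D,\beta)$, if any, are zeros of a non-zero homogeneous polynomial of degree at most $2$ on the $\F_q$-space $T$. It is a linear form vanishing on $D$ if $D\neq T$, and $v\mapsto\beta(v,v)$ otherwise. Since $2t<q$, there is a line $\ell\in Y$. The poset $Y_0:=\{W\in Y: W+\ell\in Y\}$ is contractible, as $W\leq W+\ell\geq\ell$.

Add the remaining $W$ in order of decreasing dimension. By (c) the upper link of $W$ is given by $t$ conditions on $T/W$. The lower link consists of the $U$ with $0<U<W$ such that $U$ and $U+\ell$ both satisfy all the conditions. By (a) and (b), the requirement on $U$ is given by $t$ conditions on $W$. By (b) for $A=W+\ell$, followed by (c), the requirement on $U+\ell$ is given by $t$ conditions on $(W+\ell)/\ell\cong W$. Both links have defect $0$ by induction, and Lemma \ref{top} applies. $\Box$

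\section{Forbidding and releasing values}

Here we define the posets on which the induction runs and compute the links that arise in passing from one to another.

A {\em marked space} is a space $T$ with a form and a non-zero linear functional $\lambda$ such that $\Rad T\cap\ker\lambda=0$. Thus $\dim\Rad T\leq1$, and any non-zero space with $\dim\Rad T\leq1$ can be marked. We always write $N:=\dim T$ and $K:=\ker\lambda$. For a non-degenerate $W\leq T$, let $u_W\in W$ be the vector with $\lambda(w)=(w,u_W)$ for all $w\in W$. The {\em value} of $W$ is
\[
\nu(W):=(u_W,u_W)\in\F_q .
\]
The restriction of $\lambda$ marks $W$ if $\lambda(W)\neq0$, and marks $W^\perp$ if $\lambda(W^\perp)\neq0$. These are the markings we use on subspaces unless we specify another. The following facts are immediate and will be used without mention.

\begin{lem}
Let $T$ be a marked space and let $W\leq T$ be non-degenerate.
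\begin{itemize}
\item[i)] The non-degenerate subspaces containing $W$ are the sums $W\oplus U$ with $U\leq W^\perp$ non-degenerate, and $\nu(W\oplus U)=\nu(W)+\nu(U)$.
\item[ii)] If $W\leq K$, then $\nu(W)=0$. Otherwise $W\cap K=W\cap u_W^\perp$, and this is non-degenerate if and only if $\nu(W)\neq0$.
\item[iii)] We have $\lambda(W^\perp)=0$ if and only if $T$ is non-degenerate and $u_T\in W$.
\item[iv)] The hyperplane $K$ is degenerate if and only if $T$ is non-degenerate and $\nu(T)=0$. In this case $\Rad K=\langle u_T\rangle$.
\end{itemize}
\end{lem}

For a set $S\subseteq\F_q$ of forbidden values we let
\begin{align*}
X_S(T)&:=\{W\in X(T):\nu(W)\notin S\},\\
X^*_S(T)&:=\{W\in X_S(T):\lambda(W^\perp)\neq0\},\\
X^\flat_S(T)&:=\{W\in X^*_S(T):W\cap K\mbox{ is non-degenerate}\}.
\end{align*}

\begin{lem}\label{small}
If $q>2^{N-1}(|S|+2)$, then $X^*_S(T)$ has defect $0$.
\end{lem}
\pf For $c\in\F_q^\times$ put $\beta_c(x,y):=(x,y)-c^{-1}\lambda(x)\overline{\lambda(y)}$. Its radical on $T$ has dimension at most $1$; if $T$ is degenerate, then $T=K\oplus\Rad T$ and $\beta_c$ is non-degenerate. On a non-degenerate $W$, the radical of $\beta_c$ lies in $\langle u_W\rangle$, and is non-zero exactly when $\nu(W)=c$. Hence $X^*_S(T)$ is defined by the following conditions:
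\begin{itemize}
\item $T$ with its form;
\item $(T,\beta_c)$ for each $c\in S\setminus\{0\}$;
\item $K$ with the restricted form, if $0\in S$;
\item $(\langle u_T\rangle,0)$, if $T$ is non-degenerate.
\end{itemize}
Now apply Proposition \ref{dgm}. $\Box$

\medskip
The next result builds $X_S(T)$ from the non-degenerate subspaces of $K$. Only one new value is forbidden in the links.

\begin{pro}\label{build}
Let $N\geq2$ and $S\subseteq\F_q^\times$. Let $P$ be the poset of non-zero non-degenerate subspaces of $K$, including $K$ if it is non-degenerate, and let $Y:=\{W\in X^\flat_S(T):W\cap K\neq0\}$.
\begin{itemize}
\item[i)] We have $P\subseteq Y$, and the inclusion is a homotopy equivalence. The poset $X^\flat_S(T)$ is obtained from $Y$ by adding lines $p$ with upper link $X^*_{S'}(p^\perp)$, where $S':=(S\cup\{0\})-\nu(p)\subseteq\F_q^\times$.
\item[ii)] The poset $X^*_S(T)$ is obtained from $X^\flat_S(T)$ by adding vertices $W$ with lower link $X^\flat_S(W)$ and upper link $X^*_S(W^\perp)$.
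\item[iii)] The poset $X_S(T)$ is obtained from $X^*_S(T)$ by adding vertices $W$ with lower link $X^*_S(W)$ and upper link $X(W^\perp)$.
\end{itemize}
\end{pro}
\pf i) If $W\in P$, then $\nu(W)=0\notin S$, and $\lambda(W^\perp)\neq0$ because $\lambda(W)=0$. So $P\subseteq Y$. The map $W\mapsto W\cap K$ retracts $Y$ onto $P$, and $W\cap K\leq W$. The vertices outside $Y$ are lines $p\not\leq K$, and they satisfy $\nu(p)\notin S\cup\{0\}$. A subspace $W\in X(T)$ with $W>p$ lies in $Y$ exactly when $\nu(W)\notin S\cup\{0\}$ and $\lambda(W^\perp)\neq0$.

ii) The missing $W$ satisfy $W\not\leq K$ and $\nu(W)=0$. Add them in order of decreasing dimension. The upper link consists of all members of $X^*_S(T)$ above $W$. It is $X^*_S(W^\perp)$, since $\nu(W)=0$. The lower link consists of the $U\in X_S(W)$ with $U\cap K$ non-degenerate. Such a $U$ cannot contain $u_W$, for then $u_U=u_W$ would be non-zero and isotropic. So the lower link is $X^\flat_S(W)$.

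iii) The missing $W$ satisfy $\lambda(W^\perp)=0$. Add them in order of decreasing dimension. Every member of $X(T)$ above $W$ has the same value as $W$ and is already present. For $U<W$ we have $U^\perp=(U^\perp\cap W)\oplus W^\perp$, so $U$ is present exactly when it lies in $X^*_S(W)$. $\Box$

\medskip
If $K$ is non-degenerate, then $P$ is a cone. Otherwise $P=X(K)$, and we need other cone points.

\begin{pro}\label{cones}
Let $S\subseteq\F_q^\times$, let $K$ be degenerate, and let $q>r(|S|+1)^2$. Then there are a marking $\mu$ of $K$ and disjoint sets $S_1,\ldots,S_r\subseteq\F_q^\times$, each of size $|S|+1$, with the following property. For each $i$, the inclusion of $X_{S_i}(K)$, formed with respect to $\mu$, in $X^\flat_S(T)$ extends to the cone over $X_{S_i}(K)$.
\end{pro}
\pf Here $T$ is non-degenerate and $u:=u_T$ spans $\Rad K$. Choose $v$ with $\lambda(v)=(v,u)=1$ and put $\mu(x):=(x,v)$ for $x\in K$. Since $\mu(u)=1$, this is a marking of $K$. Write $u'_W$ and $\nu'(W)$ for the associated vectors and values.

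We have $(v+au,v+au)=(v,v)+a+\bar a$. So for every $c\in\F_q$ there is $v_c\in v+\K u$ with $(v_c,v_c)=c$. Let $W\leq K$ be non-degenerate, possibly zero. The vector $y:=v_c-u'_W$ is orthogonal to $W$, and satisfies $\lambda(y)=1$ and $(y,y)=c-\nu'(W)$. Thus, if $\nu'(W)\neq c$, then $W+\K v_c=W\oplus\K y$ is non-degenerate and
\[
\nu(W+\K v_c)=\frac1{c-\nu'(W)} .
\]
This subspace meets $K$ in $W$, so it does not contain $u$. Put $S^\dagger:=\{0\}\cup\{s^{-1}:s\in S\}$. We have shown that $W+\K v_c\in X^\flat_S(T)$ whenever $\nu'(W)\notin c-S^\dagger$. For $c\notin S^\dagger$ this applies to $W=0$ too, and the maps
\[
W\;\leq\;W+\K v_c\;\geq\;\K v_c
\]
contract $X_{c-S^\dagger}(K)$ inside $X^\flat_S(T)$.

Now choose $c_1,\ldots,c_r$ in turn, with $c_i$ outside $S^\dagger$ and outside $c_h-S^\dagger+S^\dagger$ for all $h<i$. At most $r(|S|+1)^2$ elements are excluded at each step. The sets $S_i:=c_i-S^\dagger$ are as required. $\Box$

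\medskip
The complexes $X_{S_i}(K)$ need not cover $X(K)$. However, what they miss is attached along chains of length $r$.

\begin{pro}\label{cover}
Let $K$ be any marked space and let $S_1,\ldots,S_r\subseteq\F_q^\times$ be disjoint. Then $X(K)$ is obtained from the union of the complexes $X_{S_i}(K)$ by attachments as in Lemma \ref{top} iii), with $s=r$. Each factor $G_h$ has the form $X_{S'}(T_h)$, where $T_h$ is a marked space of dimension $n_h\geq1$, $S'\subseteq\F_q^\times$, and $|S'|\leq\sum|S_i|$.
\end{pro}
\pf Say that a vertex has {\em color} $i$ if its value lies in $S_i$. A chain $\sigma$ lies outside the union exactly when it has members of all $r$ colors. Let then $\tau(\sigma)=(W_1<\cdots<W_r)$ consist of the lowest member of each color, and put $W_0:=0$ and $W_{r+1}:=K$.

The chains with a given $\tau$ are the unions of $\tau$ with a face, possibly empty, of $G_0*\cdots*G_r$. Here $G_h$ is the poset of non-degenerate subspaces strictly between $W_h$ and $W_{h+1}$ that have none of the colors of $W_{h+1},\ldots,W_r$. Let $T_h:=W_{h+1}\cap W_h^\perp$. The marking functional is non-zero on $T_h$. For $h<r$ this is because $W_h$ and $W_{h+1}$ have different values. For $h=r$ we need an argument only if the functional vanishes on $W_r^\perp$. In that case all members of $G_r$ are unrestricted, $G_r=X(T_r)$, and we may mark $T_r$ arbitrarily. So $G_h\cong X_{S'}(T_h)$, where $S'$ is the union of the sets $S_i$ belonging to $W_{h+1},\ldots,W_r$, translated by minus the value of $W_h$. We have $0\notin S'$, since the $S_i$ are disjoint and do not contain $0$.

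Let $\sigma'\subset\sigma$ omit a member of $\tau(\sigma)$. Then either $\sigma'$ lacks a color, or the sum of the dimensions in $\tau(\sigma')$ is strictly larger than in $\tau(\sigma)$. So we may attach in order of decreasing $\sum\dim W_i$. $\Box$

\medskip
Our last result releases all forbidden values in two stages. For an integer $h$, let $X_{S,h}(T)$ and $X^*_{S,h}(T)$ be obtained from $X(T)$ and $X^*_\emptyset(T)$, respectively, by deleting the $W$ with $\nu(W)\in S$ and $\dim W\leq h$.

\begin{pro}\label{release}
Let $S\subseteq\F_q^\times$.
\begin{itemize}
\item[i)] The poset $X^*_\emptyset(T)$ is obtained from $X^*_{S,h}(T)$ by adding vertices $W$ of dimension at most $h$, with lower link $X_S(W)$ and upper link $X^*_\emptyset(W^\perp)$. The same holds for $X(T)$ and $X_{S,h}(T)$, with upper link $X(W^\perp)$.
\item[ii)] The poset $X^*_{S,h}(T)$ is obtained from $X^*_S(T)$ by adding vertices $W$ of dimension greater than $h$, with lower link $X_{S,h}(W)$ and upper link $X^*_{S-\nu(W)}(W^\perp)$.
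\end{itemize}
\end{pro}
\pf Each new vertex $W$ has non-zero value, so it is a marked space. The condition $\lambda(W^\perp)\neq0$, where imposed, passes to all subspaces of $W$. The links are as stated if we add the vertices in order of decreasing dimension in i), and of increasing dimension in ii). $\Box$

\section{Main result}

We now combine these constructions. Fix an integer $m\geq1$ and assume $q\geq162^{\,m}$. Note that $162^{\,m}\geq2m\cdot81^m$. For $0\leq j\leq2m$ put
\[
\delta_j(N):=\max\left(0,\fl{\frac{N+j}{m}}-3\right).
\]
This is non-decreasing in $j$ and in $N$, and $\delta_{2m}(N)=\max(0,\fl{N/m}-1)$. Moreover
\begin{equation}\label{num}
\delta_{j+1}(N-1)=\delta_j(N),\qquad \delta_j(a)+\delta_j(b)\leq\delta_j(a+b),\qquad \delta_{2m}(N)\leq\delta_0(N)+2 .
\end{equation}
The middle inequality is clear if one of its left-hand terms is zero, and otherwise follows from $j\leq2m$.

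We say that $S\subseteq\F_q^\times$ has {\em level $j$}, for $j<2m$, if $|S|+2\leq2\cdot3^j$. We say that it has {\em level $2m$} if $|S|\leq3m\cdot9^m$. A set of level $j$ also has every higher level, and the empty set has level $0$.

\begin{thm}\label{tech}
Let $T$ be a marked space of dimension $N$ and let $S$ have level $j$. Then $X_S(T)$ and $X^*_S(T)$ have defect at most $\delta_j(N)$. If $j<2m$, so does $X^\flat_S(T)$.
\end{thm}
\pf We use induction on $N$, the case $N=1$ being trivial. Let $N\geq2$. We prove the assertions in four steps.

\medskip\noindent
i) {\em The poset $X^\flat_S(T)$, for $j<2m$.}

Put $d:=\delta_j(N)$ and $c:=N-3-d$. The sets $S'$ in Proposition \ref{build} i) have level $j+1$. So the links there have defect at most $\delta_{j+1}(N-1)=d$, and the pair $(X^\flat_S(T),Y)$ is $c$-connected. Hence every map from a sphere of dimension at most $c$ to $X^\flat_S(T)$ is homotopic to a map into $P$. If $K$ is non-degenerate, then $P$ is contractible and we are done.

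Let $K$ be degenerate, so that $P=X(K)$. It suffices to factor the inclusion of $P$ in $X^\flat_S(T)$ through a $c$-connected space. Put $r:=4m$. Then
\[
r(|S|+1)^2\leq4m\,(2\cdot3^{2m-1})^2<2m\cdot81^m\leq q,
\]
so Proposition \ref{cones} applies. Let $C_i$ be a cone over $X_{S_i}(K)$, with a new apex for each $i$. Put $Z_0:=C_1\cup\cdots\cup C_r$ and $Z:=X(K)\cup Z_0$. The inclusion factors through $Z$, and we claim that $Z$ is $c$-connected.

An intersection of $t\geq2$ of the cones is $X_{S'}(K)$, where $S'\subseteq\F_q^\times$ has size $t(|S|+1)$. If $t\leq3$, then $S'$ has level $j+1$, and the defect is at most $\delta_{j+1}(N-1)=d$. In all cases
\[
|S'|\leq4m\cdot2\cdot3^{2m-1}\leq3m\cdot9^m,
\]
so $S'$ has level $2m$, and the defect is at most $\delta_{2m}(N-1)\leq d+2$. Thus the defect is at most $d+t-2$ for all $t\geq2$. As $\dim K=N-1$, this means that the intersection is $(c-t+1)$-connected. By Lemma \ref{nerve}, $Z_0$ is $c$-connected.

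The complex $Z$ is obtained from $Z_0$ by the attachments of Proposition \ref{cover}. Consider one of them. Its factors have defects at most $\delta_{2m}(n_h)$, where $n_0+\cdots+n_r=N-1$ and all $n_h\geq1$. We claim that
\begin{equation}\label{slack}
\sum_{h=0}^r\delta_{2m}(n_h)\leq d-1 .
\end{equation}
Since $N>4m$, we have $d\geq\fl{N/m}-3\geq1$. This proves (\ref{slack}) if all its terms are zero. If exactly $t\geq1$ terms are positive, the corresponding $n_h$ add up to at most $N-1-(r+1-t)$. So the sum is at most
\[
\frac{N-2-r+t}{m}-t\;\leq\;\frac{N-1-r}{m}-1\;=\;\frac{N-1}{m}-5,
\]
and (\ref{slack}) holds again. By Lemma \ref{top} iii), applied in dimension $N-1$, the pair $(Z,Z_0)$ is $(N-4-(d-1))$-connected, that is, $c$-connected. Hence $Z$ is $c$-connected, as claimed.

\medskip\noindent
ii) {\em The poset $X^*_S(T)$, for $j<2m$.}

For a vertex of dimension $k$, the two links in Proposition \ref{build} ii) have defects at most $\delta_j(k)$ and $\delta_j(N-k)$. The result follows from step i), (\ref{num}) and Lemma \ref{top}.

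\medskip\noindent
iii) {\em The poset $X^*_S(T)$, for $j=2m$.}

We have $2^{3m-2}(|S|+2)\leq m\cdot72^m<q$. So Lemma \ref{small} applies to $S$, and to each of its translates, in every dimension below $3m$. In particular we may assume $N\geq3m$. Put $e:=\fl{N/m}-3$ and $h:=N-2m$. Then $\delta_0(N)=e$ and $\delta_{2m}(N)=e+2$. For $k\leq h$ and $k<n\leq N$ we have
\begin{equation}\label{rel}
\delta_{2m}(k)+\delta_0(n-k)\leq e .
\end{equation}
Indeed, each term is at most $e$, and if both are positive their sum is at most $\fl{n/m}-4$.

By Proposition \ref{release} i), the induction hypothesis and (\ref{rel}), the pair $(X^*_\emptyset(T),X^*_{S,h}(T))$ has defect at most $e$. By step ii) for $j=0$, so does $X^*_\emptyset(T)$. Lemma \ref{top} ii) gives
\[
\df X^*_{S,h}(T)\leq e+1 .
\]
The same argument applies to the pair $(X(W),X_{S,h}(W))$, for any marked space $W$ of dimension $n<N$. Here $\df X(W)\leq\delta_0(n)\leq e$ by induction, and we obtain
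\[
\df X_{S,h}(W)\leq e+1 .
\]
So the lower links in Proposition \ref{release} ii) have defect at most $e+1$. The upper links come from spaces of dimension less than $2m$, and have defect $0$ by Lemma \ref{small}. Hence $\df(X^*_{S,h}(T),X^*_S(T))\leq e+1$. A second use of Lemma \ref{top} ii) gives $\df X^*_S(T)\leq e+2$, as required.

\medskip\noindent
iv) {\em The poset $X_S(T)$, for all $j$.}

For a vertex of dimension $k$, the two links in Proposition \ref{build} iii) have defects at most $\delta_j(k)$ and $\delta_0(N-k)$. The result follows from steps ii) and iii), (\ref{num}) and Lemma \ref{top}. $\Box$

\medskip
Taking any marking and $S=\emptyset$ we obtain our main result.

\begin{thm}\label{main}
Let $V$ be a non-degenerate quadratic space over $\F_q$, $q$ odd, or a non-degenerate hermitian space over $\F_{q^2}$, of any dimension $n\geq1$. If $m\geq1$ and $q\geq162^{\,m}$, then $X(V)$ is $(n-3-\delta)$-connected, where
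\[
\delta:=\max\left(0,\fl{n/m}-3\right).
\]
In particular, if $\varepsilon>0$ and $q\geq162^{\lceil1/\varepsilon\rceil}$, then $X(V)$ is $k$-connected for all integers $k\leq\min(n-3,(1-\varepsilon)n)$.
\end{thm}

We have not tried to optimize the constant $162$. For the small fields that it excludes, a much simpler argument gives about half of the range.

\begin{pro}
For every $q$, if $T$ has dimension $N\geq1$ and $\dim\Rad T\leq1$, then $X(T)$ is $(\fl{N/2}-2)$-connected.
\end{pro}
\pf We show by induction that $\df X(T)\leq\fl{(N-1)/2}$. Let $N\geq2$ and let $K$ be a non-degenerate hyperplane. The $W\in X(T)$ with $W\cap K$ non-zero and non-degenerate form a contractible poset, as $W\geq W\cap K\leq K$.

Add the $W$ with $W\cap K$ degenerate, in order of decreasing dimension. If $\dim W=k$, the upper link is $X(W^\perp)$. The lower link retracts onto $X(W\cap K)$ by $U\mapsto U\cap K$, and $\dim\Rad(W\cap K)=1$. So the two defects add up to at most
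\[
1+\fl{(k-2)/2}+\fl{(N-k-1)/2}\leq\fl{(N-1)/2}.
\]
Finally add the lines $p\not\leq K$, whose links are the posets $X(p^\perp)$. $\Box$

\section{Skeleta and decompositions}

In the two corollaries below, $V$, $q$, $m$ and $\delta$ are as in Theorem \ref{main}, and $n\geq2$. The first concerns the face ring of $X(V)$, whose Hilbert series is determined by the flag numbers of \cite{KV} and \cite{BC}.

\begin{cor}
The $(n-2-\delta)$-skeleton of $X(V)$ is homotopy Cohen--Macaulay. Over every field the face ring of $X(V)$, which has Krull dimension $n-1$, has depth at least $n-1-\delta$.
\end{cor}
\pf The link of a flag with $s$ members is a join $X(V_0)*\cdots*X(V_s)$, where $V$ is the orthogonal sum of the $V_h$. By Theorem \ref{main} and (\ref{num}) it is $(n-s-3-\delta)$-connected. This gives the first statement. The second follows from Hochster's formula for local cohomology \cite[Chapter II, \S 4]{St}. $\Box$

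\medskip
Let $D(V)$ be the poset of unordered decompositions of $V$ into at least two mutually orthogonal non-zero subspaces, ordered by refinement.

\begin{cor}
The poset $D(V)$ is $(n-3-\delta)$-connected. In the hermitian case, if $\ell$ is a prime dividing $q+1$, the same holds for the poset of elementary abelian $\ell$-subgroups of $GU_n(q)$ that properly contain the central subgroup of order $\ell$.
\end{cor}
\pf By the wedge decomposition in \cite[\S 2.1]{PW}, $D(V)$ is a wedge summand of $X(V)$ up to homotopy. The poset of subgroups is homotopy equivalent to $D(V)$, by passing to common eigenspaces; this is due to Aschbacher and Smith \cite{AS} (see \cite[\S 1]{PW}). $\Box$

\medskip
We end by explaining why the error term is taken linear in $n$. Consider the hermitian case, and fix $q$ and a coefficient field $F$. For $\dim V=n$, define $d_n\geq0$ by letting $n-2-d_n$ be the least degree in which $\widetilde H_*(X(V);F)$ is non-zero. Such a degree exists, because the proper partial sums of an orthogonal frame span an $(n-2)$-sphere.

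\begin{pro}
We have $d_{a+b}\geq d_a+d_b$. Hence $\lim d_n/n$ exists and equals $\sup d_n/n$.
\end{pro}
\pf Let $C(V)$ be the chain complex over $F$ spanned in degree $s$ by the non-degenerate flags $0=U_0<\cdots<U_s=V$, with the boundary deleting inner members. Then $H_s(C(V))=\widetilde H_{s-2}(X(V);F)$. Let $V=W\oplus W^\perp$ with $\dim W=a$ and $\dim W^\perp=b$. The Eilenberg--Zilber shuffle, followed by orthogonal sum, is a chain map $C(W)\otimes C(W^\perp)\to C(V)$. The flags through $W$ span a quotient complex of $C(V)$ isomorphic to $C(W)\otimes C(W^\perp)$. Exactly one shuffle of two flags passes through $W$, namely their concatenation. So the composite of the two maps is an isomorphism, and the inequality follows from the K\"unneth formula. The last statement is Fekete's lemma. $\Box$

\medskip
Thus, for a given $q$, a single non-zero homology group below the top degree forces $d_n$ to grow linearly. This happens for $q=2$, where $X(V)$ is disconnected for $n=3$ (see \cite[Theorem 1.1]{PW}). Theorem \ref{main} shows that the rate of growth is $O(1/\log q)$, uniformly in $F$. Conversely, a rate below $1/n$ forces $d_n=0$. So any bound $o(1/\log q)$ would make the homological form of the theorem of \cite{DGM} hold over fields of size $2^{o(n)}$.

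\end{document}
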